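\documentclass[11pt]{article}

\usepackage[round]{natbib}
\usepackage{amsmath, amssymb, amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\cV}{\mathcal{V}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\that}{\widehat{\theta}}
\newcommand{\tbar}{\bar{\theta}}
\newcommand{\Vhat}{\widehat{V}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\tw}{\operatorname{tw}}

\title{How Much Must a Jackknife Delete? Variance Estimation without Downward Bias under Multiway Clustering and Network Dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

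\maketitle

\begin{abstract}
This article determines when a jackknife estimator of the variance of a least squares coefficient can be guaranteed, in every finite sample, not to be biased downward. Such a guarantee is known for one-way clustering. We allow the correlations between cells of observations to be restricted only by an arbitrary graph, and give a necessary and sufficient condition for the guarantee. The least number of cells that the jackknife must delete at once is shown to be exactly one more than the treewidth of the graph. In particular, the one-way result does not extend to two-way clustering. The two-way jackknives in current use can be arbitrarily biased downward, and can vanish identically in nearly balanced designs. No scheme that always retains more than half of a complete array can repair this. We then construct a half-sample estimator that is never downward biased under any number of clustering dimensions, bound its upward bias, and prove an optimality property in balanced arrays.
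\end{abstract}

\section{Introduction}

The jackknife entered statistics as a device for reducing bias, and was turned into a variance estimator by \citet{Tukey1958}. Part of its appeal is that it tends to err on the safe side. \citet{ES1981} gave this tendency a precise form for independent observations. \citet{MW1985} brought the jackknife to heteroskedastic regression, and \citet{Kunsch1989} adapted it to time series by deleting blocks.

For clustered regression, the decisive finite sample result is due to \citet{Hansen2025}. He proved that the delete-one-cluster jackknife, centered at the full sample estimate and used without a shrinking factor, is \emph{never downward biased}. Its expectation is at least the true variance, whatever the regressors, the cluster sizes and the covariances within clusters. He also showed that the conventional cluster-robust estimators can be arbitrarily biased downward.

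Many data sets are clustered in more than one way, for instance by firm and by year. The standard treatment is that of \citet{CGM2011}, who assume only that observations sharing no cluster are uncorrelated. Their estimator adds two one-way estimators and subtracts a third. \citet{DDG2018} studied the version that omits the subtraction, and \citet{MNW2024} proposed jackknife forms of both, supported by large sample theory and simulations. More recently, \citet{Yap2026} characterized conservative variance estimands under dependence when means are heterogeneous. \citet{Tian2026} and \citet{PW2026} obtained conservative estimators in randomized experiments, where the randomness comes from a known assignment mechanism. To our knowledge, it has remained open whether any jackknife has Hansen's property in the regression model with multiway clustering. The same is true of dyadic and spatial dependence.

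\medskip

This article settles the question for every pattern of zero correlations. We describe the pattern by a graph on cells of observations, and characterize the quadratic functions of subsample estimates that are never downward biased. Such a function exists, with at most $d$ cells deleted at a time, if and only if the graph has treewidth less than $d$. One-way clustering is the case of treewidth zero. Multiway clustering lies at the other extreme, since at least half of a complete array has to be deleted. This points to half-samples, from which we build an explicit estimator that has the guarantee and whose upward bias is small in regular designs.

Section \ref{s:model} sets out the model with three examples, and Section \ref{s:scheme} defines general deletion schemes. Section \ref{s:main} contains the characterization and the treewidth theorem. Section \ref{s:multiway} works out their consequences for the examples. Section \ref{s:half} introduces the half-sample estimator and examines its bias. Section \ref{s:numerical} gives an exact numerical illustration, and Section \ref{s:discussion} discusses the scope of the results. Proofs are collected in the Appendix.

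\section{The regression model and its dependence graph} \label{s:model}

Consider the model $Y = X\beta + e$, where $X$ is a nonrandom matrix with $p$ linearly independent columns, and the errors have mean zero and finite variances. The parameter of interest is $\theta = c'\beta$ for a known vector $c$. The observations are divided into \emph{cells} $v \in \cV$, and $Y_v$, $X_v$, $e_v$ denote the rows that belong to cell $v$.

Let $\Gamma$ be a graph with vertex set $\cV$. Two cells \emph{touch} if they are equal or adjacent. Two sets of cells touch if some cell of one touches some cell of the other. The errors are called \emph{admissible} if
\begin{equation}
\cov(e_v, e_w) = 0 \quad \mbox{whenever $v$ and $w$ do not touch.} \label{eq:adm}
\end{equation}
No other restriction is placed on their covariance matrix $\Omega$.

\subsection{Three examples} \label{ss:examples}

\noindent \textbf{Example 1: One-way clustering.} The cells are the clusters, and $\Gamma$ has no edges.

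\medskip

\noindent \textbf{Example 2: Multiway clustering.} There are $K \ge 2$ clustering dimensions, the $k$th having $G_k$ levels. A cell is a combination $v = (v_1, \ldots, v_K)$ of levels that occurs in the data. Two distinct cells are adjacent if they agree in at least one dimension, so that (\ref{eq:adm}) is the assumption of \citet{CGM2011}. The array is \emph{complete} if all $G_1 \cdots G_K$ combinations occur. For $K=2$ we speak of rows and columns.

\medskip

\noindent \textbf{Example 3: Dyadic, serial and spatial dependence.} With dyadic data, the cells are the pairs formed from $n$ agents, and two pairs are adjacent if they share an agent. For an $m$-dependent time series, the cells are periods, adjacent if at most $m$ apart. For data on an $L \times L$ lattice with nearest neighbor correlation, $\Gamma$ is the lattice itself.

\section{A general deletion scheme} \label{s:scheme}

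For $A \subseteq \cV$, write $M_A = \sum_{v \in A} X_v'X_v$ and $\lambda_A = M_A^{+} c$, where $+$ denotes the Moore--Penrose inverse. We abbreviate $M_{\{v\}}$ to $M_v$. The least squares estimator from the cells in $A$ is
\begin{equation}
\that_A = \lambda_A' \sum_{v \in A} X_v' Y_v . \label{eq:sub}
\end{equation}
It is unbiased if $M_A$ is nonsingular. Our aim is to estimate the variance of $\that = \that_{\cV}$.

A \emph{deletion scheme} is a family $\cA$ of nonempty subsets of $\cV$, called retained sets, one of which is $\cV$. Its \emph{depth} is the largest number of cells deleted at once, $\max_{A \in \cA} |\cV \setminus A|$. A \emph{jackknife estimator} based on $\cA$ is a quadratic form
\begin{equation}
\Vhat_Q = \sum_{A, B \in \cA} q_{AB}\, \that_A \that_B, \qquad Q = (q_{AB}) = Q', \quad Q 1 = 0 . \label{eq:VQ}
\end{equation}
Equivalently, it is any quadratic form in the differences $\that_A - \that$. Negative weights are allowed.

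\begin{definition} \label{def:NDB}
An estimator $\Vhat$ based on $\cA$ is \emph{never downward biased} (NDB) on $\Gamma$ if $E(\Vhat) \ge \var(\that)$ for all cell sizes, all $X$ that make every $M_A$, $A \in \cA$, nonsingular, all $c$ and $\beta$, and all admissible errors.
\end{definition}

In Example 2, let $J_k$ be the sum of $(\that_A - \that)^2$ over the $G_k$ sets $A$ obtained by deleting one level of dimension $k$. For $K = 2$, the two-term jackknife is $J_1 + J_2$, possibly with factors $(G_k-1)/G_k$. The three-term jackknife subtracts the corresponding sum over deleted cells. A further proposal of \citet{MNW2024} takes the largest of the three-term estimator and the two one-way estimators. None of these exceeds $J_1 + J_2$.

The analysis depends on how the retained sets fall apart in $\Gamma$. A \emph{piece} is a pair $(A, C)$, where $A \in \cA$ and $C$ is a connected component of the subgraph induced by $A$. Two pieces $(A,C)$ and $(B,D)$ touch if $C$ and $D$ do. Put
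\begin{equation}
x_{A,C} = \lambda_A' \sum_{v \in C} X_v' e_v, \qquad \mbox{so that} \qquad \that_A - E(\that_A) = \sum_C x_{A,C} . \label{eq:pieces}
\end{equation}
Let $x$ be the vector of all the $x_{A,C}$, and let $S$ be the zero-one matrix for which $Sx$ lists the sums in (\ref{eq:pieces}). Finally, let $\cZ$ be the linear space of symmetric matrices, indexed by pieces, that vanish at every pair of pieces that do not touch. By (\ref{eq:adm}), $\cov(x) \in \cZ$.

\section{The bias of jackknife estimators} \label{s:main}

Section \ref{ss:criterion} gives a criterion for a given estimator to be NDB. Section \ref{ss:tree} constructs such estimators from tree decompositions of $\Gamma$, and Section \ref{ss:width} shows that the construction deletes as little as possible.

\subsection{A necessary and sufficient condition} \label{ss:criterion}

The following lemma says that, once the regressors are allowed to vary, membership of $\cZ$ is essentially all that can be known about $\cov(x)$.

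\begin{lemma} \label{lem:real}
Fix $\Gamma$, $\cA$ and $\epsilon > 0$. There are a vector $c$ and a design with $p = |\cA|$ regressors, in which every $M_v$ has all its eigenvalues in $[1, 1+\epsilon]$, with the following property. Every positive definite $Z \in \cZ$ equals $\cov(x)$ for some admissible normal errors.
\end{lemma}

Let $f$ be the coordinate vector, indexed by $\cA$, that selects the full sample $\cV$. Let $\cZ^{\perp}$ denote the symmetric matrices that vanish at every pair of touching pieces. We write psd for positive semidefinite.

\begin{theorem} \label{thm:criterion}
For $Q$ as in (\ref{eq:VQ}) and $N \in \cZ^{\perp}$, let $W = S'(Q - ff')S + N$.
\begin{enumerate}
\item[(1)] If every $M_A$ is nonsingular and the errors are admissible, then
\begin{equation}
\var(\that) = E(\Vhat_Q) - E(x'Wx) . \label{eq:decomp}
\end{equation}
\item[(2)] The estimator $\Vhat_Q$ is NDB on $\Gamma$ if and only if $N$ can be chosen so that $W$ is psd.
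\end{enumerate}
\end{theorem}

\begin{remark}
Exhibiting the bias of a variance estimator as an adjustable psd form is a technique from randomized experiments. It was developed by \citet{MDR2016} and \citet{HMS2021}, and \citet{Yap2026} uses the associated cone duality for dependent data. The sufficiency in part (2) is an instance of this technique. The necessity rests on Lemma \ref{lem:real}. It reduces a requirement on all regressions to one semidefinite feasibility problem, in which $X$ does not appear.
\end{remark}

\subsection{The tree jackknife} \label{ss:tree}

A \emph{tree decomposition} of $\Gamma$ is a tree $T$ with a set of cells $B_i$, called a bag, at each node $i$, subject to two conditions. Any two touching cells lie together in some bag, and the nodes whose bags contain a given cell form a subtree. The \emph{treewidth} $\tw(\Gamma)$ is the minimum, over all tree decompositions, of the size of the largest bag minus one. Define the \emph{tree jackknife} by deleting each bag in turn:
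\begin{equation}
J_T = \sum_{i} \left( \that_{\cV \setminus B_i} - \that \right)^2 . \label{eq:JT}
\end{equation}
For neighboring nodes $i$ and $j$, let $\cV_{ij}$ consist of the cells that are not in $B_i$ and lie in some bag on $j$'s side of the edge $ij$. Put $y_{ij} = \lambda_{\cV \setminus B_i}' \sum_{v \in \cV_{ij}} X_v' e_v$.

\begin{theorem} \label{thm:tree}
For every design and all admissible errors,
\begin{equation}
E(J_T) = \var(\that) + \sum_{\mathrm{edges}\ ij} \var\left( \that - y_{ij} - y_{ji} \right) + \sum_i \left\{ E(\that_{\cV \setminus B_i}) - \theta \right\}^2 . \label{eq:treeid}
\end{equation}
In particular, $E(J_T) \ge \var(\that)$, even if some of the $M_{\cV \setminus B_i}$ are singular.
\end{theorem}

\begin{remark}
In Example 1, the clusters can be placed as bags along a path, and the inequality becomes the theorem of \citet{Hansen2025}. The general inequality can also be derived by combining his argument with the decomposition of sparse psd matrices due to \citet{Agler1988}. We give a direct proof, which yields the exact bias.
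\end{remark}

\subsection{The least possible depth} \label{ss:width}

Lemma \ref{lem:real} also supplies an obstruction, which applies to more than quadratic estimators.

\begin{proposition} \label{prop:obstruct}
Suppose that a component $C_A$ of each $A \in \cA$ can be chosen so that any two of the $C_A$ touch. Then, in the design of Lemma \ref{lem:real},
\begin{equation}
\inf \; \frac{\sum_{A \in \cA} E(\that_A - \that)^2}{\var(\that)} = 0 , \label{eq:inf}
\end{equation}
where the infimum is over admissible normal errors with $\var(\that) > 0$.
\end{proposition}

When (\ref{eq:inf}) holds we say that the scheme \emph{fails}. In that case $E(\Vhat)/\var(\that)$ can be made smaller than any positive number for every $\Vhat$ that is bounded above by a multiple of $\sum_A (\that_A - \that)^2$. This covers every estimator (\ref{eq:VQ}), and also maxima and positive parts of such estimators. The weights may depend on $X$, so no leverage adjustment or inflation factor can help.

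We can now state the main result.

\begin{theorem} \label{thm:width}
Let $1 \le d < |\cV|$.
\begin{enumerate}
\item[(1)] If $\tw(\Gamma) < d$, some tree jackknife has depth at most $d$, and it is NDB on $\Gamma$.
\item[(2)] If $\tw(\Gamma) \ge d$, every deletion scheme of depth at most $d$ fails.
\end{enumerate}
Hence, unless $\Gamma$ is a complete graph, the least depth of an NDB jackknife is exactly $\tw(\Gamma) + 1$.
\end{theorem}

\section{Consequences for the examples} \label{s:multiway}

\subsection{Multiway clustering} \label{ss:multi}

For Example 2, the obstruction is easy to recognize without computing the treewidth.

\begin{corollary} \label{cor:half}
Under multiway clustering, a scheme fails if each retained set has a component that meets more than half of the levels of the first dimension. In a complete array, a scheme fails if each retained set contains more than half of the cells.
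\end{corollary}

Thus, in a complete two-way array, it does not help to delete a row and a column together. Nor does it help to delete any number $d < G_1/2$ of rows along with some columns. For a complete $G \times G$ array with $G \ge 3$, \citet{Lucena2007} showed that $\tw(\Gamma) = G(G+1)/2 - 1$. The least depth is therefore $G(G+1)/2$ out of $G^2$ cells.

The design in Lemma \ref{lem:real} has as many regressors as there are retained sets. For the jackknives in current use, a bounded number is enough, and the failure is then total.

\begin{proposition} \label{prop:zero}
Consider a complete two-way array with $G_1, G_2 \ge 3$, and let $\epsilon > 0$. There is a design with seven regressors, in which every $M_v$ has all its eigenvalues in $[1, 1+\epsilon]$, such that, for some $c$ and some admissible normal errors,
\[
\var(\that) = 1 \qquad \mbox{and} \qquad J_1 = J_2 = 0 \ \mbox{ with probability one.}
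\]
\end{proposition}

The rows and columns here have almost equal leverage, and there may be arbitrarily many of them. Section \ref{s:numerical} shows that, with unequal cell sizes, the downward bias can be arbitrarily severe even for a sample mean.

\begin{remark} \label{rem:additive}
Suppose that $\Omega = \Omega_1 + \cdots + \Omega_K$, where each $\Omega_k$ is a covariance matrix clustered in dimension $k$ alone, as in additive random effects models. Since $J_k$ is a nonnegative quadratic form, its expectation under $\Omega$ is at least its expectation under $\Omega_k$. Hansen's theorem then gives $E(J_1 + \cdots + J_K) \ge \var(\that)$. The failures above therefore use covariance matrices that satisfy (\ref{eq:adm}) but have no such decomposition. The two formulations of multiway clustering, often treated as interchangeable, give opposite answers to our question.
\end{remark}

\subsection{Dyadic, serial and spatial dependence} \label{ss:other}

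With dyadic data on $n \ge 4$ agents, suppose that fewer than $n/2$ agents are deleted at a time, together with all their pairs. Each retained set is connected, and any two retained sets involve a common agent. Hence the scheme fails by Proposition \ref{prop:obstruct}. The treewidth here is asymptotic to $n^2/4$ \citep{HW2015}, so again about half of the cells must be deleted.

For an $m$-dependent series of more than $m+1$ periods, the treewidth is $m$. Windows of consecutive periods that cover the series, with successive windows overlapping in $m$ periods, are the bags of a tree decomposition. The resulting block jackknife (\ref{eq:JT}) is NDB, and no scheme of depth $m$ can replace it. The $L \times L$ lattice has treewidth $L$. Deleting spatial blocks of fixed size therefore fails on every sufficiently large lattice.

\section{Half-samples: can the upward bias be kept small?} \label{s:half}

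Under multiway clustering, a tree jackknife has the guarantee, but its bags are large and overlap heavily, so it can overstate the variance greatly. We now give a more economical estimator. It is related to the half-sample replication of \citet{McCarthy1969}.

\subsection{An estimator for any number of dimensions} \label{ss:estimator}

Let $(A_b, A_b^*)$, $b = 1, \ldots, B$, be pairs of nonempty sets of cells, chosen without reference to $Y$, such that $A_b$ does not touch $A_b^*$. Write $\that_b$ and $\that_b^*$ for the two subsample estimates, and $\tbar$ for the mean of all $2B$ estimates. Define
\begin{equation}
U = -\frac{1}{B} \sum_{b=1}^B (\that_b - \tbar)(\that_b^* - \tbar), \qquad U_+ = \frac{1}{4B} \sum_{b=1}^B (\that_b - \that_b^*)^2 . \label{eq:U}
\end{equation}
For a constant $\eta > 0$, which may depend on $X$, let
\begin{equation}
\Vhat = (1+\eta)\, U + (1 + \eta^{-1}) (\that - \tbar)^2 , \label{eq:Vhat}
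\end{equation}
and let $\Vhat_+$ be the same expression with $U_+$ in place of $U$.

In Example 2, such pairs arise from \emph{splits}. A split divides the levels of each dimension into two groups, and so divides the cells into $2^K$ orthants. Opposite orthants do not touch, which gives $2^{K-1}$ pairs. Suppose that all the pairs from one or more splits are used. Write $M = M_{\cV}$, and let $\|\cdot\|$ denote the Euclidean or operator norm. The imbalance of the splits is
\begin{equation}
\Delta = \max_A \left\| 2^K M^{-1/2} M_A M^{-1/2} - I \right\| , \qquad \delta = \frac{\Delta}{1-\Delta} , \label{eq:Delta}
\end{equation}
the maximum being over the orthants used. It can be computed before the outcomes are seen. With $T_v = M^{-1/2} X_v' e_v$, put
\[
\Lambda = \| M^{-1/2} c \|^2 \sum_{v, w \in \cV} \| \cov(T_v, T_w) \| .
\]
This is an upper bound on $\var(\that)$ that ignores cancellation among covariances. Finally, let $s(A) = c' M^{-1} \sum_{v \in A} X_v' e_v$, and define the infeasible statistic
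\[
V^{\circ} = s(\cV)^2 - \frac{4^K}{B} \sum_{b=1}^B s(A_b)\, s(A_b^*) .
\]

\begin{theorem} \label{thm:half}
Let the errors be admissible.
\begin{enumerate}
\item[(1)] On any graph, $E(\Vhat_+) \ge \var(\that)$ for every design. If the matrices $M_{A_b}$ and $M_{A_b^*}$ are nonsingular, then also
\begin{equation}
E(\Vhat) = \var(\that) + \var\left\{ \eta^{1/2}\, \tbar - \eta^{-1/2} (\that - \tbar) \right\} . \label{eq:halfbias}
\end{equation}
Thus $\Vhat$, $\max(\Vhat, 0)$ and $\Vhat_+$ are all NDB.
\item[(2)] Under $K$-way clustering, if $0 < \Delta \le 1/2$ and $\eta = \delta$, then
\[
0 \le E(\Vhat) - \var(\that) \le 9\, \delta \Lambda , \qquad E | \Vhat - V^{\circ} | \le (9 + 7 \cdot 4^K)\, \delta \Lambda .
\]
\item[(3)] Under $K$-way clustering, if $\Delta = 0$, then $\tbar = \that$ and $U$ is exactly unbiased for $\var(\that)$.
\end{enumerate}
\end{theorem}

\begin{remark}
Part (1) requires no balance and holds even for one split. By part (2), the relative bias tends to zero whenever $\delta \Lambda / \var(\that)$ does. To interpret $V^{\circ}$, let each level be assigned to its group by a fair coin. Two cells then fall in opposite orthants with probability $2^{-K}$ if they do not touch, and never if they do. The average of $V^{\circ}$ over the coins is therefore the sum of $s(\{v\})s(\{w\})$ over touching pairs $(v,w)$. This is the estimator of \citet{CGM2011}, evaluated at the true errors.
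\end{remark}

\subsection{The price of a nonnegative quadratic form} \label{ss:price}

The estimator $\Vhat$ can be negative before truncation. The estimator $\Vhat_+$ cannot, but it is more conservative. The next result shows that, in the balanced case, its extra bias is unavoidable for a nonnegative quadratic form, whether or not that form is a jackknife. Call $\Omega$ \emph{exchangeable} if it is unchanged by permutations of the levels within each dimension.

\begin{proposition} \label{prop:opt}
Let $\that$ be the mean of a complete $K$-way array with one observation per cell. Suppose that every $G_k$ is even and that the splits have groups of equal size, so that $\tbar = \that$ and $E(U_+) \ge \var(\that)$. Let $R$ be any psd matrix with $R1 = 0$ such that $E(Y'RY) \ge \var(\that)$ for all admissible errors. Then
\[
E(Y'RY) \ge E(U_+)
\]
for every admissible exchangeable $\Omega$. For uncorrelated errors of equal variance, $E(U_+) = 2^{K-1} \var(\that)$.
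\end{proposition}

\section{A numerical example} \label{s:numerical}

Let $\that$ be the sample mean in a $2 \times 2$ array, with $m$ observations in each cell of the first row and one in each cell of the second. All observations in a cell share one error. With $\zeta_1, \zeta_2$ independent standard normal variables, take these errors to be
\[
e_{11} = \zeta_1, \quad e_{12} = \zeta_1 + 2 \zeta_2 / \sqrt{m}, \quad e_{21} = 2\zeta_1 - \sqrt{m}\, \zeta_2, \quad e_{22} = \sqrt{m}\, \zeta_2 .
\]
They are admissible, because $\cov(e_{11}, e_{22}) = \cov(e_{12}, e_{21}) = 0$. We have $\that - \theta = \zeta_1 + \sqrt{m}\, \zeta_2/(m+1)$. The two row means differ from $\that$ by $\zeta_2 / \{\sqrt{m}(m+1)\}$ and $-\sqrt{m}\,\zeta_2/(m+1)$. The two column means differ from it by $\pm(\zeta_1 - 2\sqrt{m}\,\zeta_2)/(m+1)$. Hence
\[
\var(\that) = \frac{m^2 + 3m + 1}{(m+1)^2}, \qquad E(J_1 + J_2) = \frac{9m + 2 + m^{-1}}{(m+1)^2} .
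\]
There is only one split, whose orthants are the four cells. It gives $\tbar - \theta = \zeta_1 + \zeta_2/(2\sqrt{m})$, so that
\[
E(\Vhat) = (1+\eta) \left( 1 + \frac{1}{4m} \right) + (1 + \eta^{-1}) \frac{(m-1)^2}{4m(m+1)^2} .
\]
Table \ref{tab:ratio} evaluates these formulas. The ratio for the two-term jackknife tends to zero like $9/m$, whereas that for $\Vhat$ stays above one.

\begin{table}[htb]
\centering \small
\caption{Expectation of the variance estimator divided by $\var(\that)$} \label{tab:ratio}
\begin{tabular}{l|cccc}
\hline
Estimator & $m = 1$ & $m = 10$ & $m = 100$ & $m = 1000$ \\ \hline
$J_1 + J_2$ & 2.400 & 0.703 & 0.088 & 0.009 \\
$\Vhat$ with $\eta = 0.1$ & 1.100 & 1.211 & 1.118 & 1.102 \\ \hline
\end{tabular}
\end{table}

\section{Discussion} \label{s:discussion}

The results give a complete account of when a jackknife can be protected against downward bias in linear regression. First, whether a given estimator is protected is decided by a semidefinite condition on the graph and the deletion scheme. Second, the amount that must be deleted is governed by treewidth, and is unrelated to how few neighbors each cell has. Third, under multiway clustering the protection is lost by all the usual schemes and regained by half-samples, at a small cost in bias when the design is regular.

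Three limits of scope should be noted. The negative results are worst-case statements, and by Remark \ref{rem:additive} they do not apply to the two-term jackknife under additive random effects. They concern estimators built from subsample estimates of $\theta$, and say nothing about other functions of the data. Finally, the guarantee concerns expectations, and does not by itself give the coverage of a confidence interval. The choice of critical values for $\Vhat$, and of the number of splits, remains to be studied.

\section*{Appendix}

For a random variable $\xi$, we write $\|\xi\|_2 = \{E(\xi^2)\}^{1/2}$. Throughout, $t = \that - \theta$.

\bigskip

\noindent \textbf{A family of designs}

\medskip

\noindent Let $\ell_1, \ldots, \ell_p$ be nonzero linear forms, no two of them proportional. Their reciprocals are linearly independent on any nonempty open set on which none of the forms vanishes. Indeed, a relation $\sum_i a_i/\ell_i = 0$ gives the polynomial identity $\sum_i a_i \prod_{j \ne i} \ell_j = 0$. Restricting this identity to the hyperplane $\ell_i = 0$, on which no other $\ell_j$ vanishes identically, gives $a_i = 0$. Consequently, the open set contains points $h^{(1)}, \ldots, h^{(p)}$ for which the matrix with entries $1/\ell_i(h^{(j)})$ is nonsingular.

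Given points $h^{(1)}, \ldots, h^{(p)}$ in $(1, 1+\epsilon)^{\cV}$, put $p$ observations in each cell, and take
\begin{equation}
X_v = \operatorname{diag}\left( \sqrt{h_v^{(1)}}, \ldots, \sqrt{h_v^{(p)}} \right), \qquad c = (1, \ldots, 1)' . \label{eq:design}
\end{equation}
Then $M_v$ has its eigenvalues in $[1, 1+\epsilon]$. The $j$th entry of $\lambda_A$ is $1/\ell_A(h^{(j)})$, where $\ell_A(h) = \sum_{v \in A} h_v$.

\bigskip

\noindent \textbf{Proof of Lemma \ref{lem:real}}

\medskip

\noindent The forms $\ell_A$, $A \in \cA$, are pairwise nonproportional. We may therefore choose the design (\ref{eq:design}) so that the $\lambda_A$ are a basis of $\mathbb{R}^p$. Let $\{\mu_A\}$ be the dual basis, so that $\lambda_A'\mu_B$ is one if $A = B$ and zero otherwise.

We construct a normal vector $u$ with coordinates $u_{A,v}$, where $v \in A \in \cA$. Let $P$ be the zero-one matrix with $(Pu)_{A,C} = \sum_{v \in C} u_{A,v}$. Call a symmetric matrix on these coordinates \emph{sparse} if its entry at $((A,v),(B,w))$ is zero whenever $v$ and $w$ do not touch.

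First, define a sparse matrix $\Xi_1$ as follows. For each unordered pair of distinct touching pieces $(A,C)$ and $(B,D)$, choose touching cells $v \in C$ and $w \in D$. Place the corresponding entry of $Z$ at $((A,v),(B,w))$ and at the transposed position. For each piece $(A,C)$, place its diagonal entry of $Z$ at $((A,v),(A,v))$ for one $v \in C$. Set all other entries to zero. Because $Z \in \cZ$, we have $P \Xi_1 P' = Z$.

Second, let $\Xi_0$ be block diagonal, with the block of the piece $(A,C)$ equal to the Laplacian matrix of the subgraph induced by $C$. This matrix is sparse and psd. Since each $C$ is connected, the null space of $\Xi_0$ is the column space of $P'$. On that space $\Xi_1$ is positive definite, because $(P'a)' \Xi_1 (P'a) = a'Za$. By Finsler's lemma, $\Xi = \Xi_1 + \kappa \Xi_0$ is positive definite for all large $\kappa$. It is sparse, and $P \Xi P' = Z$.

Now take $u \sim N(0, \Xi)$, and set
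\[
e_v = X_v M_v^{-1} \sum_{A \ni v} u_{A,v}\, \mu_A .
\]
These errors are admissible because $\Xi$ is sparse. Also $\lambda_A' X_v' e_v = u_{A,v}$ for $v \in A$. Thus $x = Pu$ and $\cov(x) = Z$.

\bigskip

\noindent \textbf{Proof of Theorem \ref{thm:criterion}}

\medskip

\noindent The vector of subsample estimates is $\theta 1 + Sx$. Since $Q1 = 0$, we have $\Vhat_Q = x'S'QSx$. Also $t = f'Sx$, and $E(x'Nx) = \tr\{N \cov(x)\} = 0$. This proves part (1), and with it the sufficiency in part (2).

Conversely, let $\Vhat_Q$ be NDB, and put $W_0 = S'(Q - ff')S$. By part (1) and Lemma \ref{lem:real}, $\tr(W_0 Z) \ge 0$ for every positive definite $Z \in \cZ$. As $I \in \cZ$, continuity extends this to every psd $Z \in \cZ$. The subspace $\cZ$ contains the interior point $I$ of the psd cone. Hence the dual of their intersection is the sum of the psd cone and $\cZ^{\perp}$, with no closure needed \citep[Corollary 16.4.2]{Rock1970}. So $W_0 + N$ is psd for some $N \in \cZ^{\perp}$.

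\bigskip

\noindent \textbf{Proof of Theorem \ref{thm:tree}}

\medskip

\noindent The nodes whose bags contain a cell $v \notin B_i$ form a subtree that avoids $i$. They therefore all lie in one branch of $T$ at $i$. It follows that the sets $\cV_{ij}$, as $j$ runs over the neighbors of $i$, partition $\cV \setminus B_i$, and that every bag meeting $\cV_{ij}$ lies on $j$'s side of the edge $ij$.

For $j \ne j'$, no bag meets both $\cV_{ij}$ and $\cV_{ij'}$. Likewise no bag meets both $\cV_{ij}$ and $\cV_{ji}$. Touching cells share a bag, so by (\ref{eq:adm}), $y_{ij}$ is uncorrelated with $y_{ij'}$ and with $y_{ji}$.

The centered version of $\that_{\cV \setminus B_i}$ is $\sum_j y_{ij}$. The first orthogonality gives
\[
\var(\that_{\cV \setminus B_i} - \that) = \|t\|_2^2 - \sum_{j} \left\{ 2E(t\, y_{ij}) - \|y_{ij}\|_2^2 \right\} .
\]
Sum this over $i$, and combine the two terms that belong to each edge. By the second orthogonality,
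\[
2E\{t (y_{ij} + y_{ji})\} - \|y_{ij}\|_2^2 - \|y_{ji}\|_2^2 = \|t\|_2^2 - \|t - y_{ij} - y_{ji}\|_2^2 .
\]
A tree has one more node than it has edges. Hence
\[
\sum_i \var(\that_{\cV \setminus B_i} - \that) = \|t\|_2^2 + \sum_{\mathrm{edges}\ ij} \|t - y_{ij} - y_{ji}\|_2^2 .
\]
Adding the squared means of the differences gives (\ref{eq:treeid}).

\bigskip

\noindent \textbf{Proof of Proposition \ref{prop:obstruct}}

\medskip

\noindent Let $a$ be the indicator vector of the pieces $(A, C_A)$. They touch in pairs, so $Z = aa' + \rho I$ belongs to $\cZ$, and it is positive definite for every $\rho > 0$. By Lemma \ref{lem:real}, it equals $\cov(x)$ for some admissible normal errors. Let $k_A$ be the number of components of $A$. Then
\[
\var(\that) = 1 + \rho k_{\cV}, \qquad E(\that_A - \that)^2 = \rho (k_A + k_{\cV}) \quad (A \ne \cV) .
\]
Let $\rho$ tend to zero.

\bigskip

\noindent \textbf{Proof of Theorem \ref{thm:width}}

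\medskip

\noindent If $\tw(\Gamma) < d$, there is a tree decomposition whose bags have at most $d$ cells, and part (1) follows from Theorem \ref{thm:tree}.

For part (2), recall that a \emph{bramble} is a family of connected vertex sets, any two of which touch. We use the duality theorem of \citet{ST1993}: a graph has treewidth at least $d$ if and only if it has a bramble such that no set of at most $d$ vertices meets all its members. Take such a bramble. For $A \in \cA$, the set $\cV \setminus A$ has at most $d$ cells, so some member of the bramble is contained in $A$. Being connected, this member lies in a single component $C_A$ of $A$. Any two of the $C_A$ touch, and Proposition \ref{prop:obstruct} applies.

For the last assertion, a graph that is not complete has $\tw(\Gamma) + 1 < |\cV|$, so part (1) applies with $d = \tw(\Gamma) + 1$. Smaller positive depths are excluded by part (2), and depth zero gives only $\Vhat_Q = 0$.

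\bigskip

\noindent \textbf{Proof of Corollary \ref{cor:half}}

\medskip

\noindent Two sets of cells that each meet more than half of the levels of the first dimension have a level in common, and so they touch. The first assertion follows from Proposition \ref{prop:obstruct}.

For the second, let a component $C$ of $A$ meet $r_k(C)$ levels of dimension $k$. Different components have no level in common, so $\sum_C r_2(C) \le G_2$. Therefore
\[
|A| \le \sum_C r_1(C)\, r_2(C) \prod_{k \ge 3} G_k \le \max_C r_1(C) \prod_{k \ge 2} G_k .
\]
If $|A| > G_1 \cdots G_K/2$, some component has $r_1(C) > G_1/2$.

\bigskip

\noindent \textbf{Proof of Proposition \ref{prop:zero}}

\medskip

\noindent Give the rows three types: row 1, row 2, and the rest. Do the same for the columns. Use the design (\ref{eq:design}), with $h_v$ depending only on the types of the row and the column of $v$, so that $h$ has nine free coordinates.

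The retained sets fall into seven classes: the full sample, the deletion of a row of each type, and the deletion of a column of each type. The form $\ell_A$ depends only on the class of $A$. Its coefficient array is the outer product of the numbers of retained rows and retained columns of each type. The possible row counts are
\[
(1, 1, G_1 - 2), \quad (0, 1, G_1 - 2), \quad (1, 0, G_1 - 2), \quad (1, 1, G_1 - 3),
\]
and no two are proportional. The same holds for columns, so the seven forms are pairwise nonproportional. We may thus take $p = 7$ and make the seven vectors $\lambda_A$ a basis, with dual basis $\{\mu_A\}$.

Let $D$ be the block of four cells in rows 1, 2 and columns 1, 2. With $\zeta_1, \zeta_2$ independent standard normal variables, put
\[
\xi_{11} = \zeta_1, \qquad \xi_{22} = \zeta_2, \qquad \xi_{12} = \zeta_1 + \zeta_2, \qquad \xi_{21} = \zeta_1 - \zeta_2 .
\]
The set $A \cap D$ depends only on the class of $A$, and it contains a row or a column of $D$. Any two of the $\xi_v$ span the same space as $\zeta_1, \zeta_2$. Hence there are numbers $\alpha_{A,v}$, depending on $A$ only through its class and equal to zero for $v \notin A$, such that $\sum_{v \in D} \alpha_{A,v} \xi_v = \zeta_1$. Set $e_v = 0$ outside $D$, and
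\[
e_v = \xi_v\, X_v M_v^{-1} \sum_{\mathrm{classes}\ A} \alpha_{A,v}\, \mu_A \qquad (v \in D) .
\]
The errors are admissible, since $\cov(\xi_{11}, \xi_{22}) = \cov(\xi_{12}, \xi_{21}) = 0$. For every retained set,
\[
\that_A - \theta = \sum_{v \in A \cap D} \alpha_{A,v}\, \xi_v = \zeta_1 .
\]
Thus $\var(\that) = 1$, and all the subsample estimates equal $\that$.

\bigskip

\noindent \textbf{Proof of Theorem \ref{thm:half}}

\medskip

\noindent (1) Expanding (\ref{eq:U}) gives
\begin{equation}
U = \tbar^2 - \frac{1}{B} \sum_b \that_b \that_b^*, \qquad U_+ - U = \frac{1}{B} \sum_b \left( \frac{\that_b + \that_b^*}{2} - \tbar \right)^2 \ge 0 . \label{eq:Uexp}
\end{equation}
Let $t_b$, $t_b^*$ and $\bar{t}$ be the centered versions of $\that_b$, $\that_b^*$ and $\tbar$, and put $r = t - \bar{t}$. Since $A_b$ does not touch $A_b^*$, we have $E(t_b t_b^*) = 0$.

If the subsample matrices are nonsingular, all the estimates have mean $\theta$. The statistic $\Vhat$ is unchanged when $\theta$ is subtracted from each of them. By (\ref{eq:Uexp}), $E(U) = \|\bar{t}\|_2^2$, and so
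\[
E(\Vhat) - \var(\that) = (1+\eta) \|\bar{t}\|_2^2 + (1+\eta^{-1}) \|r\|_2^2 - \|\bar{t} + r\|_2^2 = \| \eta^{1/2} \bar{t} - \eta^{-1/2} r \|_2^2 .
\]
This is (\ref{eq:halfbias}).

For a general design, $\Vhat_+$ is a psd form in the estimates, so its expectation does not increase when each estimate is replaced by its centered version. After this replacement, $\Vhat_+ \ge \Vhat$ by (\ref{eq:Uexp}), and the preceding calculation applies.

\medskip

\noindent (2) Put $\gamma = M^{-1/2} c$. If $\|u_v\| \le a \|\gamma\|$ for all $v$, the definition of $\Lambda$ gives
\begin{equation}
\Big\| \sum_v u_v' T_v \Big\|_2 \le a \Lambda^{1/2} . \label{eq:Lam}
\end{equation}
For an orthant $A$, write $2^K M^{-1/2} M_A M^{-1/2} = I + \Delta_A$. Then $\|(I + \Delta_A)^{-1} - I\| \le \delta \le 1$, and
\[
\that_A - \theta = 2^K \gamma' (I + \Delta_A)^{-1} \sum_{v \in A} T_v, \qquad s(A) = \gamma' \sum_{v \in A} T_v .
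\]
Each cell lies in exactly one orthant of each split. Hence $r = \sum_v u_v' T_v$ with $\|u_v\| \le \delta \|\gamma\|$. By (\ref{eq:Lam}),
\begin{gather*}
\|t\|_2 \le \Lambda^{1/2}, \qquad \|r\|_2 \le \delta \Lambda^{1/2}, \qquad \|\bar{t}\|_2 \le 2 \Lambda^{1/2}, \\
\|s(A)\|_2 \le \Lambda^{1/2}, \qquad \|\that_A - \theta - 2^K s(A)\|_2 \le 2^K \delta \Lambda^{1/2}, \qquad \|\that_A - \theta\|_2 \le 2^{K+1} \Lambda^{1/2} .
\end{gather*}
With $\eta = \delta$, the bias in part (1) is
\[
\| \delta^{1/2} t - (\delta^{1/2} + \delta^{-1/2}) r \|_2^2 \le \delta (2+\delta)^2 \Lambda \le 9 \delta \Lambda .
\]
Next, since $s(\cV) = t$,
\[
\Vhat - V^{\circ} = (\bar{t}^{\,2} - t^2) - \frac{1}{B} \sum_b \left\{ t_b t_b^* - 4^K s(A_b) s(A_b^*) \right\} + \delta U + (1 + \delta^{-1}) r^2 .
\]
By the Cauchy--Schwarz inequality and the bounds above, the four terms have expected absolute values at most $3\delta\Lambda$, $3 \cdot 4^K \delta \Lambda$, $4(1+4^K)\delta\Lambda$ and $2\delta\Lambda$. Their sum is $(9 + 7 \cdot 4^K)\delta\Lambda$.

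\medskip

\noindent (3) If $\Delta = 0$, then every $u_v$ is zero. Thus $r = 0$, and $E(U) = \|\bar{t}\|_2^2 = \var(\that)$.

\bigskip

\noindent \textbf{Proof of Proposition \ref{prop:opt}}

\medskip

\noindent Let $n = G_1 \cdots G_K$. For $F \subseteq \{1, \ldots, K\}$, let $P_F$ be the Kronecker product whose $k$th factor is $I - 11'/G_k$ if $k \in F$ and $11'/G_k$ otherwise. These are the mutually orthogonal projections of the analysis of variance. The exchangeable covariance matrices are the sums $\Omega = \sum_F \omega_F P_F$ with all $\omega_F \ge 0$, and for them $\var(\that) = \omega_{\emptyset}/n$.

At two cells that differ in every dimension, the entry of $P_F$ is $(-1)^{|F|}/n$. Hence $P_{\emptyset} + P_F$ is admissible whenever $|F|$ is odd. Applying the hypothesis on $R$ to this matrix, and using $RP_{\emptyset} = 0$, gives $\tr(RP_F) \ge 1/n$ for odd $|F|$. For the other $F$ we have $\tr(RP_F) \ge 0$, as $R$ is psd. Therefore
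\begin{equation}
E(Y'RY) = \sum_F \omega_F \tr(RP_F) \ge \frac{1}{n} \sum_{|F|\ \mathrm{odd}} \omega_F . \label{eq:lower}
\end{equation}

Now fix a split, and let $\sigma_k(v) = \pm 1$ record the group of the $k$th level of $v$. The vector $\sigma_F$ with entries $\prod_{k \in F} \sigma_k(v)$ has squared length $n$. Because the groups have equal size, it lies in the column space of $P_F$. Put $z_F = \sigma_F' Y/n$. The mean of the orthant with signs $(\tau_1, \ldots, \tau_K)$ is $\sum_F z_F \prod_{k \in F} \tau_k$. Half the difference between this mean and that of the opposite orthant is the same sum restricted to odd $|F|$. Averaging its square over the signs gives $\sum_{|F|\ \mathrm{odd}} z_F^2$.

For nonempty $F$ we have $E(z_F^2) = \omega_F/n$. So $E(U_+)$ equals the right side of (\ref{eq:lower}). For uncorrelated errors of equal variance, all the $\omega_F$ are equal, and $2^{K-1}$ of the sets $F$ have odd size.

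\end{document}
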